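\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Pro{\mathbb P}
\newcommand\cN{\mathcal N}
\newcommand\FGC{F_{\rm GC}}
\newcommand\sd{\mathbin{\triangle}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[Sharp length of the support]{Sharp length of the support for the Grand-Canonical Optimal Transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to within one particle, how much the number of particles can fluctuate in the Grand-Canonical Optimal Transport with Coulomb cost. At mean particle number $N$, the largest length of the support is $\sqrt{2N}+O(1)$. We also find the asymptotics at infinity of the Kantorovich potential, whose total charge can fall short of $N$ by the same amount.
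\end{abstract}

\maketitle

\section{Introduction}

Let $\rho\in L^1(\R^d,\R_+)$ be a density whose mass $N>0$ need not be an integer. This paper is concerned with the problem
\begin{equation}\label{GC}\tag{\sffamily GC}
\FGC(\rho):=\min_{\Pro\,\mapsto\,\rho}\int c(X)\,\d\Pro(X),\qquad c(X):=\sum_{1\leq i<j\leq |X|}\frac1{|r_i-r_j|}.
\end{equation}
A \emph{configuration} $X=\{r_1,\dots,r_{|X|}\}$ is a finite, possibly empty, unordered family of points of $\R^d$. The minimum is taken over the probability measures $\Pro$ on configurations for which the mean number of points in every Borel set $A$ is $\int_A\rho$. Only the average of $|X|$ is thus prescribed. The set
\[
\cN(\Pro):=\{n\geq0:\Pro(|X|=n)>0\}
\]
is called the \emph{support} of $\Pro$ in the particle number, and $\max\cN(\Pro)-\min\cN(\Pro)$ is its \emph{length}.

The problem \eqref{GC} is the \emph{Grand-Canonical Optimal Transport} studied by Di Marino, Lewin and Nenna \cite{DLN}. In Density-Functional Theory (DFT), it is the Strictly-Correlated Electrons functional for open systems and fractional particle numbers \cite{MSG}. It also enters the theory of the uniform electron gas \cite{LLS}. Since \cite{PPLB}, it has been customary in DFT to assume that an optimal ensemble only involves the integers closest to $N$. For \eqref{GC} this is correct on the line \cite[Sec.~5]{DLN}, but not when $d\geq2$.

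Two results on the size of this failure are proved in \cite[Sec.~3]{DLN}. The first one confines the support of a minimiser to within $\sqrt{2N}+O(1)$ of $N$. It rests on the implication
\begin{equation}\label{upper}
n,\ n+Q\in\cN(\Pro)\quad\Longrightarrow\quad n\geq\frac{Q(Q-1)}2 .
\end{equation}
The second one is a family of examples with support $\{(6^k-2^k)/2,(6^k+2^k)/2\}$. The case $k=1$ led to the first Coulomb system whose ground state energy is not convex in the number of electrons \cite{DLN2}. The largest length $\ell(N)$ among all minimisers with mass $N$ was therefore known to grow at least like $N^{\log2/\log6}$, an exponent of about $0.39$, and at most like $N^{1/2}$. To our knowledge neither bound has been improved, and even the exponent has remained open. We prove that
\begin{equation}\label{answer}
\boxed{\ell(N)=\sqrt{2N}+O(1)\quad\text{for all }d\geq2,}
\end{equation}
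by showing that \eqref{upper} is never off by more than one particle.

\begin{theorem}[Length of the support]\label{thm:length}
Let $d\geq2$, let $Q\geq2$ and $n$ be integers with
\begin{equation}\label{lower}
n\geq\frac{Q(Q+1)}2-1,
\end{equation}
and let $n<N<n+Q$.
\begin{enumerate}
\item[(i)] There is a density $\rho\in C_c^\infty(\R^d)$ of mass $N$ such that $\cN(\Pro)=\{n,n+Q\}$ for every minimiser $\Pro$ of \eqref{GC}.
\item[(ii)] There is an everywhere positive Schwartz density of mass $N$ such that $\cN(\Pro)\supset\{n,n+Q\}$ for every minimiser $\Pro$.
\end{enumerate}
\end{theorem}

For $n\geq2$, the largest gap allowed by \eqref{upper} is $\overline Q=\lfloor(1+\sqrt{8n+1})/2\rfloor$. By Theorem~\ref{thm:length}, the largest gap which really occurs is $\overline Q$ or $\overline Q-1$. It equals $\overline Q$ when $n+1$ is a triangular number, so that the supports $\{2,4\}$, $\{5,8\}$, $\{9,13\}$, $\{14,19\},\dots$ are all extremal. For the other values of $n$ we do not decide between the two possibilities. The choice $n=\lceil N\rceil-1$ gives \eqref{answer}.

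The length of the support has a direct effect on the dual problem. Let $\Omega$ be the closed support of $\rho$ and, for $u:\Omega\to\R$, let
\[
H_u(X):=c(X)-\sum_{r\in X}u(r),\qquad E(u):=\inf_{X\subset\Omega}H_u(X),
\]
where configurations of all sizes compete. The Kantorovich duality reads
\begin{equation}\label{KD}\tag{\sffamily KD}
\FGC(\rho)=\max_{u}\Big\{\int_\Omega u\rho+E(u)\Big\},
\end{equation}
with $u$ bounded and continuous, see Lemma~\ref{lem:dual} below. Its maximisers are the \emph{Kantorovich potentials}. When the number of particles is fixed to be $N$, Lelotte \cite{Lel} proved the prediction of chemists that the potential behaves like $(N-1)/|r|$ at infinity, up to a constant. This has since been applied to the Lieb--Oxford inequality \cite{DL,Ros}. For \eqref{GC} the law is different.

\begin{theorem}[Asymptotics of the grand-canonical potential]\label{thm:asym}
Let $d\geq1$ and let $\rho\in L^1(\R^d,\R_+)$ have mass $N$ and unbounded support $\Omega$. There is an integer $0\leq Z(\rho)<N$ such that every Kantorovich potential satisfies
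\[
u(r)=\frac{Z(\rho)}{|r|}+O\Big(\frac1{|r|^2}\Big)\quad\text{as }|r|\to\infty,\ r\in\Omega.
\]
Every minimiser $\Pro$ of \eqref{GC} satisfies $Z(\rho)+1\in\cN(\Pro)\subset[Z(\rho),\infty)$.
\end{theorem}

\begin{corollary}[Largest charge defect]\label{cor:defect}
Let $d\geq2$, $N\geq2$ and $M:=\lfloor N\rfloor+1$. Let $k$ be the largest integer with $k(k+1)/2\leq M$. Then $Z(\rho)\geq M-k$ for all $\rho$ as in Theorem~\ref{thm:asym}, and $Z(\rho)\leq M-k+1$ for some positive Schwartz density of mass $N$. Hence
\[
\max_\rho\,\big(N-Z(\rho)\big)=\sqrt{2N}+O(1).
\]
For integer $N$, the law $Z(\rho)=N-1$ always holds if $N\leq4$, and it fails for some positive Schwartz density whenever $N\geq7$.
\end{corollary}

\begin{remark}
For a Schwartz density, the exchange-correlation potential $u-\rho*|\cdot|^{-1}$ behaves like $-(N-Z(\rho))/|r|$. The familiar tail $-1/|r|$ expresses that a distant electron leaves a hole of charge one behind it. In an open system, finding an electron far away also selects the least populated states of the ensemble, and the hole can contain about $\sqrt{2N}$ electrons. Theorem~\ref{thm:length} may also be read as a statement on the bunching of electrons caused by repulsion alone \cite{RGZ}: about $\sqrt{2n}$ classical electrons, and no more, can simultaneously enter a trap which holds $n$ of them.
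\end{remark}

For the asymptotics we use the method of \cite{Lel}, which is to exchange particles between optimal configurations and to read the resulting inequality from far away, where a cluster only acts through its total charge. In Section~\ref{sec:diss} this gives a grand-canonical version of Lelotte's dissociation theorem, from which Theorem~\ref{thm:asym} follows. In Section~\ref{sec:chains} we build pairs of configurations for which every exchange is unfavourable. The substitution of small clusters for point charges is already used in \cite{DLN}. The new element is a chain of alternating charges which binds two clusters with no loss in the inequality behind \eqref{upper}. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:binding} draws consequences for the binding of classical and quantum electrons.

\section{Dissociation in the grand-canonical ensemble}\label{sec:diss}

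Consider a finite set $\Lambda\subset\R^d$ carrying real charges $(q_z)_{z\in\Lambda}$. For disjoint $S,S'\subset\Lambda$ we write
\[
\langle S,S'\rangle:=\sum_{z\in S,\,z'\in S'}\frac{q_zq_{z'}}{|z-z'|},\qquad \Cut(S):=\langle S,\Lambda\setminus S\rangle.
\]
A set and its complement have the same cut, and
\begin{equation}\label{add}
\Cut(S\cup S')=\Cut(S)+\Cut(S')-2\langle S,S'\rangle.
\end{equation}
Given two finite sets $X$ and $Y$, put the charge $+1$ on $Y\setminus X$ and $-1$ on $X\setminus Y$. Exchanging the particles of $S\subset X\sd Y$ between the two configurations changes the cost by
\begin{equation}\label{swap}
c(X\sd S)+c(Y\sd S)-c(X)-c(Y)=-\Cut(S).
\end{equation}
The next lemma is the argument of \cite{DLN} for \eqref{upper}. The averaging over half-spaces is due to Frank, Killip and Nam \cite{FKN}.

\begin{lemma}[\cite{DLN}]\label{lem:half}
If $|X|=n$, $|Y|=n+Q$, and \eqref{swap} is non-negative for all $S\subset X\sd Y$, then $n\geq Q(Q-1)/2$.
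\end{lemma}

\begin{proof}
Take $S=\{z\in X\sd Y:z\cdot\omega>t\}$ and integrate $\Cut(S)\leq0$ over $(\omega,t)\in\mathbb S^{d-1}\times\R$. The hyperplanes separating $z$ from $z'$ have a measure proportional to $|z-z'|$. Hence $0\geq\sum_{z\neq z'}q_zq_{z'}=Q^2-|X\sd Y|\geq Q^2-2n-Q$.
\end{proof}

We call $X\subset\Omega$ a \emph{ground state} of $u$ if $H_u(X)=E(u)$. An exchange does not modify the total one-body energy, so Lemma~\ref{lem:half} applies to any two ground states. In particular, ground states have bounded cardinality. Write $V_X(r):=\sum_{z\in X}|r-z|^{-1}$. By adding a particle to a ground state $X$, or removing one from it, we find
\begin{equation}\label{sandwich}
u(r)\leq V_X(r)\quad(r\in\Omega),\qquad\quad V_{X\setminus\{r\}}(r)\leq u(r)\quad(r\in X).
\end{equation}

\begin{theorem}[Dissociation at infinity]\label{thm:diss}
Let $\Omega\subset\R^d$ be closed, and let $u:\Omega\to\R$ be continuous and have a ground state. Let $Z$ be the least cardinality of a ground state. There is a ball $B_R$ such that every ground state not contained in $B_R$ consists of $Z$ particles in $B_R$ and one particle outside.
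\end{theorem}

\begin{proof}
Suppose not. For each $k\geq1$, there is then a ground state $X_k\not\subset B_k$ which violates the conclusion with $R=k$. After extraction, $|X_k|$ is constant, $J\geq1$ particles tend to infinity, and the others converge to a configuration $\overline X\subset\Omega$.

Fix a ground state $X_*$ with $Z$ particles. Since $u\leq V_{X_*}$ and the interaction is positive, the escaping particles contribute at least $o(1)$ to $H_u(X_k)$. By lower semicontinuity $H_u(\overline X)\leq E(u)$. Thus $\overline X$ is a ground state, and $|\overline X|\geq Z$.

Let $r_k$ be a particle of $X_k$ of largest norm. We combine the two inequalities \eqref{sandwich} and, as in \cite{Lel}, multiply by $|r_k|$:
\[
\sum_{z\in X_k\setminus\{r_k\}}\frac{|r_k|}{|r_k-z|}\leq|r_k|\,u(r_k)\leq\sum_{z\in X_*}\frac{|r_k|}{|r_k-z|}.
\]
The term of a bounded particle tends to $1$, and that of an escaping particle is at least $1/2$. Therefore $|\overline X|+(J-1)/2\leq Z$. This forces $J=1$ and $|\overline X|=Z$, so that $X_k$ satisfies the conclusion for large $k$, a contradiction.
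\end{proof}

\section{Chains of charges in equilibrium}\label{sec:chains}

A finite system of charges is called \emph{stable} if $\Cut(S)<0$ for every non-empty proper subset $S$. The purpose of this section is the following result.

\begin{theorem}[Stable systems]\label{thm:stable}
For every $Q\geq2$, there is a stable system of charges $\pm1$ in $\R^2$ with total charge $Q$ and with exactly $Q(Q+1)/2-1$ negative charges.
\end{theorem}

\subsection{A chain between two positive charges}
Fix $m\geq1$. At points $0=x_0<x_1<\dots<x_{2m}=1$ of a line, we place the charges
\begin{equation}\label{charges}
q_0=m+1,\qquad q_j=(-1)^j\quad(1\leq j\leq2m-1),\qquad q_{2m}=2.
\end{equation}
We identify the points with their indices. The number of links has been chosen so that
\begin{equation}\label{virial}
\Big(\sum_jq_j\Big)^2=(m+2)^2=\sum_jq_j^2,\qquad\text{that is,}\qquad\sum_{i<j}q_iq_j=0.
\end{equation}
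The sets $S_t:=\{t,\dots,2m\}$, $1\leq t\leq2m$, and their complements are called \emph{half-lines}. Although cuts are computed with the potential $1/|x|$, we select the positions with the logarithmic energy
\[
G(x):=-\sum_{i<j}q_iq_j\log(x_j-x_i).
\]
This is in the spirit of Stieltjes' electrostatic problem \cite[Sec.~6.7]{Sze}, and \eqref{virial} is the classical necessary condition for an equilibrium of point vortices \cite{Aref}.

\begin{lemma}\label{lem:chain}
The function $G$ tends to $-\infty$ at the boundary of the simplex $\{0<x_1<\dots<x_{2m-1}<1\}$. At any maximiser of $G$, the half-lines have zero cut, and all the other non-empty proper subsets have negative cut.
\end{lemma}

\begin{proof}
We will use the representation
\begin{equation}\label{window}
\frac1{|x_i-x_j|}=\nu\big(\{(x,y):x<x_i,x_j<y\}\big),\qquad \d\nu:=\frac{2\,\d x\,\d y}{(y-x)^3}\quad(x<y).
\end{equation}
It is a form of the usual convexity argument for repulsive particles on a line, compare \cite{Hub,CDD}. We call the interval $(x,y)$ a \emph{window}. By \eqref{window}, $\langle S,S'\rangle$ is the $\nu$-integral of the product of the charges that $S$ and $S'$ have in the window.

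\medskip\noindent\emph{Step 1. Half-lines.}
For a block $B$ of consecutive indices, let
\[
\pi(B):=\sum_{i<j\in B}q_iq_j=\frac12\Big[\Big(\sum_{j\in B}q_j\Big)^2-\sum_{j\in B}q_j^2\Big].
\]
This integer vanishes for singletons and for the whole chain. Any other block has $|\sum_Bq_j|\leq\max_B|q_j|$, and hence $\pi(B)\leq-1$. Let $g_{ij}$ be the largest distance between neighbours from $x_i$ to $x_j$, so that $g_{ij}\leq x_j-x_i\leq2m\,g_{ij}$. Let $\mathcal B(r)$ be the family of blocks obtained by breaking the chain at all gaps larger than $r$. Then
\[
G(x)=-\sum_{i<j}q_iq_j\log g_{ij}+O(1)=\int_0^1\sum_{B\in\mathcal B(r)}\pi(B)\,\frac{\d r}r+O(1).
\]
The sum over $\mathcal B(r)$ is never positive. It is at most $-1$ when $g\leq r<1/(2m)$, where $g$ is the smallest gap. Thus $G\leq\log g+O(1)$, which proves the first claim.

Let $I_t:=\Cut(S_t)$. We have
\begin{equation}\label{force}
\frac{\partial G}{\partial x_j}=I_{j+1}-I_j\quad(1\leq j\leq2m-1),\qquad\sum_{t=1}^{2m}(x_t-x_{t-1})I_t=\sum_{i<j}q_iq_j.
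\end{equation}
At a maximiser the $I_t$ are therefore equal, and they vanish by \eqref{virial}.

\medskip\noindent\emph{Step 2. Sets which separate the two ends.}
Passing to the complement, we may assume that $0\notin S$ and $2m\in S$. Let $h$ be the indicator function of $S$, and let $\sigma_j:=(-1)^j$ for $0\leq j\leq2m$. For a window, let $b$ and $z$ be the sums of $\sigma_j$ and of $\sigma_jh_j$ over its points. Since $q=\sigma+m\delta_0+\delta_{2m}$,
\[
\Cut(S)=\int z(b-z)\,\d\nu+m\sum_{j>0}\frac{\sigma_jh_j}{x_j}+\sum_{j<2m}\frac{\sigma_j(1-h_j)}{1-x_j}+m.
\]
We may restrict the integral to the windows containing at least two points, which have finite $\nu$-measure. Let $\eta=\pm1$ be the value of $\sigma$ at the last point of the window. Writing $z(b-z)=z(b-\eta)-z(z-\eta)$, we obtain
\[
\Cut(S)=\mathcal A(h)-\int z(z-\eta)\,\d\nu
\]
with $\mathcal A$ an affine function of $h$.

For $S=S_t$ we always have $z\in\{0,\eta\}$, so that $\mathcal A(\mathbf 1_{S_t})=I_t=0$. In general, $h=\sum_t(h_t-h_{t-1})\mathbf 1_{S_t}$ with coefficients adding up to $1$, and so $\mathcal A(h)=0$. As $z$ is an integer, $z(z-\eta)\geq0$, and hence $\Cut(S)\leq0$. If $S$ is not a half-line, there is $j\in S$ with $j+1\notin S$. The windows containing exactly these two points have $z=-\eta$, and the inequality is strict.

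\medskip\noindent\emph{Step 3. Reduction to alternating sets.}
Up to complements, it remains to consider non-empty sets $S\subset\{1,\dots,2m-1\}$. Let $F(x):=\sum_{j\in S,\,x_j\leq x}q_j$. For $k\in\mathbb Z$, let $S^k$ be the set of jumps of $\mathbf 1_{\{F\geq k\}}$. These sets partition $S$, and the charges alternate along each of them. In almost every window, the charge of $S^k$ is $\mathbf 1_{\{F(y)\geq k\}}-\mathbf 1_{\{F(x)\geq k\}}$, which is zero or has the sign of $F(y)-F(x)$. Hence $\langle S^k,S^l\rangle\geq0$ for $k\neq l$, and $\Cut(S)\leq\sum_k\Cut(S^k)$ by \eqref{add}. We may thus assume that the charges alternate along $S$.

If the first charge of $S$ is negative, then $\langle S,\{0\}\rangle=q_0\sum_{j\in S}q_j/x_j<0$. By \eqref{add} and Steps 1 and 2,
\[
\Cut(S)=\Cut(S\cup\{0\})+2\langle S,\{0\}\rangle<0.
\]
If the last charge is negative, we use the other end in the same way. We are left with the alternating sets which begin and end with $+1$. They require a preliminary inequality.

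\medskip\noindent\emph{Step 4. Left and right sets repel each other.}
We call $\{2k,2k+1\}$ a \emph{left pair} and $\{2k-1,2k\}$ a \emph{right pair}. A \emph{left set} is a union of left pairs which includes $\{0,1\}$. A \emph{right set} is a union of right pairs which includes $\{2m-1,2m\}$. We claim that
\begin{equation}\label{repel}
\langle U,W\rangle>0\quad\text{for a left set $U$ and a right set $W$ with }\max U<\min W.
\end{equation}

Let $\mathcal O$ be the union of the segments $[x_{2k},x_{2k+1}]$ spanned by the pairs of a left set $U$. To the right of $U$, its potential is
\[
\Phi_U(y):=\sum_{i\in U}\frac{q_i}{y-x_i}=\frac my-\int_{\mathcal O}\frac{\d x}{(y-x)^2}.
\]
The function $y^2\Phi_U'(y)=-m+2\int_{\mathcal O}y^2(y-x)^{-3}\,\d x$ decreases strictly from $+\infty$ to $-m$. There is thus a point $y_U$ such that
\begin{equation}\label{peak}
\Phi_U'>0\ \text{ on }(x_{\max U},y_U),\qquad\Phi_U'<0\ \text{ on }(y_U,\infty).
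\end{equation}
For a right pair $p=\{2k-1,2k\}$ to the right of $U$, with $k<m$, we have $\langle U,p\rangle=\Phi_U(x_{2k})-\Phi_U(x_{2k-1})$. By \eqref{peak}, if this is negative for one value of $k$, it is negative for all larger $k<m$. Replace $W$ by the union of these negative pairs and of $\{2m-1,2m\}$. This does not increase $\langle U,W\rangle$, and turns $W$ into a half-line. We only used that $q_0-1>0$. Since also $q_{2m}-1>0$, the mirror argument then turns $U$ into a half-line. It is therefore enough to prove \eqref{repel} for $U=\{0,\dots,t-1\}$ and $W=S_{t'}$, with $t$ even, $t'$ odd and $t<t'$.

For $\lambda\geq0$, set
\[
L_t(\lambda):=\sum_{i<t}q_ie^{\lambda x_i},\qquad R_t(\lambda):=\sum_{j\geq t}q_je^{\lambda(1-x_j)}.
\]
With $\d\omega:=e^{-\lambda}\d\lambda$ on $(0,\infty)$, we have
\[
\langle U,W\rangle=\int L_tR_{t'}\,\d\omega,\qquad\int L_tR_t\,\d\omega=I_t=0,\qquad\int L_{t'}R_{t'}\,\d\omega=I_{t'}=0.
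\]
Grouping the unit charges in consecutive pairs shows that $L_{t'}$ and $R_t$ are positive and increasing. It also shows that $L_t$ and $R_{t'}$ decrease strictly to $-\infty$, from $m$ and $1$ respectively. Let $\lambda_1$ and $\lambda_2$ be their respective zeros.

If $\lambda_1\geq\lambda_2$, then $\mu:=L_t(\lambda_2)/L_{t'}(\lambda_2)\geq0$. The functions $L_t-\mu L_{t'}$ and $R_{t'}$ are both strictly decreasing and vanish at $\lambda_2$. Hence
\[
\langle U,W\rangle=\int(L_t-\mu L_{t'})R_{t'}\,\d\omega>0.
\]
If $\lambda_1<\lambda_2$, we argue in the same way with $L_t$ and $R_{t'}-\mu R_t$, where now $\mu:=R_{t'}(\lambda_1)/R_t(\lambda_1)$. This proves \eqref{repel}.

\medskip\noindent\emph{Step 5. Conclusion.}
Let $S\subset\{1,\dots,2m-1\}$ be alternating, with positive first and last charges. Every maximal block of its complement $T$ has even length. Thus $T$ is a disjoint union of left and right pairs, the first being $\{0,1\}$ and the last $\{2m-1,2m\}$. Let $p_1,\dots,p_s$ be the left pairs in increasing order, and let $U_i:=p_1\cup\dots\cup p_i$. Let $j$ be the first index such that $p_{j+1}$ lies in $[y_{U_j},\infty)$, with $j:=s$ if there is none. We put $U:=U_j$ and sort the pairs of $T\setminus U$ into three groups.
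\begin{itemize}
\item A left pair $p=\{2k,2k+1\}$ after $p_j$ lies in $[y_U,\infty)$. By \eqref{peak}, $\langle U,p\rangle=\Phi_U(x_{2k})-\Phi_U(x_{2k+1})>0$.
\item A right pair $p$ between $p_i$ and $p_{i+1}$, with $i<j$, lies to the left of $y_{U_i}$ by the choice of $j$. Hence $\langle U_i,p\rangle>0$. For $i<l\leq j$, a window meeting both $p$ and $p_l$ contains a charge $0$ or $1$ of each, so that $\langle p_l,p\rangle\geq0$. Therefore $\langle U,p\rangle>0$.
\item The right pairs after $p_j$ form a right set $W$, and $\langle U,W\rangle>0$ by \eqref{repel}.
\end{itemize}
It follows that $\langle U,T\setminus U\rangle>0$. Each of the sets $U$ and $T\setminus U$ separates the two ends. By \eqref{add} and Step 2,
\[
\Cut(S)=\Cut(T)=\Cut(U)+\Cut(T\setminus U)-2\langle U,T\setminus U\rangle<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
For $Q=2$ we use a variant of the six-point example of \cite{DLN}. Let $D$ consist of the charges $-1$ at $A_\pm=(\pm1,0)$ and of the charges $+1$ at $B_\pm=(0,\pm1)$ and $C_\pm=(\pm12/5,0)$. We compute
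\begin{align*}
\Cut(\{A_\pm\})&=\tfrac12-\sqrt2-\tfrac57-\tfrac5{17}=-1.9226\ldots,\\
\Cut(\{B_\pm\})&=\tfrac12-\sqrt2+\tfrac{10}{13}=-0.1449\ldots,\\
\Cut(\{C_\pm\})&=\tfrac5{24}+\tfrac{10}{13}-\tfrac57-\tfrac5{17}=-0.0308\ldots
\end{align*}
By \eqref{add}, every non-empty set of positive charges has negative cut. Up to complements and reflections, the other sets consist of $A_+$ and at most two positive charges. Replacing $C_-$ by $C_+$ in such a set increases its cut, and $\{A_+,C_+,C_-\}$ is the complement of $\{A_-,B_+,B_-\}$. The remaining cases are
\begin{align*}
\Cut(\{A_+,B_+\})&=-0.653\ldots,&\Cut(\{A_+,B_+,B_-\})&=-0.384\ldots,\\
\Cut(\{A_+,C_+\})&=-0.524\ldots,&\Cut(\{A_+,B_+,C_+\})&=-0.024\ldots
\end{align*}
Hence $D$ is stable.

Assume now that a system $\Lambda_Q$ as in the statement has been constructed. We place the chain \eqref{charges} with $m=Q-1$ on the first axis of $\R^2$. We will replace its two ends by small copies of $\Lambda_Q$ and $D$. The half-lines have zero cut, so the sign of the perturbation matters. It will be provided by the quadrupole moment of $D$.

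First replace the charge $q_{2m}=2$ by $(1,0)+\varepsilon D$. This cluster has no dipole moment. Its potential at the point $(1-r,0)$ is
\[
\psi_\varepsilon(r)=\frac2r+\frac{\kappa\varepsilon^2}{r^3}+O(\varepsilon^3),\qquad\kappa=\sum_{z\in D}q_z\Big(z_1^2-\frac{z_2^2}2\Big)=\frac{213}{25}>0,
\]
locally uniformly in $r>0$. On the compact set $\{G\geq\max G-1\}$, the function
\[
G_\varepsilon(x):=-\sum_{i<j<2m}q_iq_j\log(x_j-x_i)+\sum_{i<2m}q_i\int_{1-x_i}^1\psi_\varepsilon(r)\,\d r
\]
converges uniformly to $G$. Along a sequence $\varepsilon\to0$, maximisers $x^\varepsilon$ of $G_\varepsilon$ on this set converge to a maximiser $x$ of $G$. In particular they are eventually critical points of $G_\varepsilon$. As in \eqref{force}, all the half-lines then have the same cut $I^\varepsilon$, and
\begin{align*}
I^\varepsilon&=\sum_{i<j<2m}q_iq_j+\sum_{i<2m}q_i(1-x_i^\varepsilon)\,\psi_\varepsilon(1-x_i^\varepsilon)\\
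&=\kappa\varepsilon^2\sum_{i<2m}\frac{q_i}{(1-x_i)^2}+o(\varepsilon^2)
\end{align*}
by \eqref{virial}. The last sum equals $-\Phi_U'(1)$ for the left set $U=\{0,\dots,2m-1\}$. By \eqref{peak}, $\Phi_U$ decreases to $0$ on $[y_U,\infty)$ and is thus positive there. But $\Phi_U(1)=I_{2m}/2=0$, so that $1<y_U$ and $\Phi_U'(1)>0$. Hence $I^\varepsilon<0$ for small $\varepsilon$.

The other cuts which do not split the cluster are negative by Lemma~\ref{lem:chain} and continuity. A cut which splits it equals $\varepsilon^{-1}$ times a cut of $D$, up to $O(1)$, and is negative too. We fix $\varepsilon$ so that the system is stable.

Finally, replace the charge $q_0=Q$ by $\delta\Lambda_Q$. As $\delta\to0$, the cuts which do not split this cluster converge to negative limits, and the others tend to $-\infty$. For small $\delta$ we obtain a stable system of charges $\pm1$ with total charge $m+2=Q+1$. It has $m+2=Q+1$ more negative charges than $\Lambda_Q$, of which $m$ are in the chain and two in $D$. This closes the induction.\qed

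\section{Proof of the main results}\label{sec:proofs}

We begin with the duality \eqref{KD}. A general theory is developed in \cite[Sec.~4]{DLN}. We give a direct proof of the statement that we need.

\begin{lemma}\label{lem:dual}
Let $\rho\in L^1(\R^d,\R_+)$ have mass $N>0$. Then $\FGC(\rho)$ is finite and attained, and \eqref{KD} holds with a bounded Lipschitz maximiser. Every minimiser of \eqref{GC} is concentrated on the ground states of every Kantorovich potential.
\end{lemma}

\begin{proof}
It is proved in \cite[Sec.~2]{DLN} that $\FGC$, defined on finite non-negative measures, is convex, lower semicontinuous for the tight convergence, and attained when finite.

Choose $r_0$ such that every ball of radius $2r_0$ has $\rho$-mass at most $1/4$, and let $C:=2N/r_0$. Let $\rho_j$ be a measure of mass $N$ with finite support $\Omega_j\subset\Omega$, obtained from $\rho$ by moving all but $1/j$ of the mass by at most $1/j$. For large $j$, all balls of radius $r_0$ have $\rho_j$-mass less than $1/2$. The problem $\FGC(\rho_j)$ is a finite linear program over the subsets of $\Omega_j$. It is feasible, since the sites may be occupied independently. Linear programming duality provides a minimiser $\Pro_j$ and $u_j:\Omega_j\to\R$ such that
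\[
\FGC(\rho_j)=\int u_j\,\d\rho_j+E_j,\qquad E_j:=\min_{X\subset\Omega_j}H_{u_j}(X)\leq0,
\]
and $\Pro_j$ is carried by the ground states of $u_j$.

Let $r\in\Omega_j$. We have $\Pro_j(|X|>2N)\leq1/2$ and $\Pro_j(X\cap B(r,r_0)\neq\emptyset)<1/2$. Some ground state avoids both events, and $u_j(r)\leq C$ by \eqref{sandwich}. Another ground state $X$ contains $r$, so that $0\leq V_{X\setminus\{r\}}(r)\leq u_j(r)\leq C$. Its other points are at distance at least $1/C$ from $r$. Moving $r$ to a site $r'$ with $|r-r'|\leq1/(2C)$ gives
\[
u_j(r')-u_j(r)\leq\sum_{z\in X\setminus\{r\}}\frac{|r-r'|}{|r-z|\,|r'-z|}\leq2C^2|r-r'|.
\]
For more distant sites, the same bound follows from $0\leq u_j\leq C$.

We extend $u_j$ to a $2C^2$-Lipschitz function from $\R^d$ to $[0,C]$, and note that $E_j\geq-CN$. After extraction, $u_j\to u$ locally uniformly and $E_j$ converges. Every point of $\Omega$ is a limit of points of $\Omega_j$, so that $E(u)\geq\lim E_j$. Therefore
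\[
\FGC(\rho)\leq\liminf_{j\to\infty}\FGC(\rho_j)\leq\int u\rho+E(u)<\infty.
\]
The reverse inequality and the last claim follow from the identity $\int c\,\d\Pro=\int u\rho+\int H_u\,\d\Pro$, which holds for all $\Pro\mapsto\rho$ and all bounded continuous $u$.
\end{proof}

Lemmas~\ref{lem:half} and~\ref{lem:dual} give \eqref{upper}. Next, we restate Theorem~\ref{thm:stable} in terms of ground states.

\begin{lemma}\label{lem:sites}
Let $Q\geq2$ and $n$ satisfy \eqref{lower}. There are sets $X_0,Y_0\subset\R^2$, with $|X_0|=n$, $|Y_0|=n+Q$ and $X_0\not\subset Y_0$, and a positive function $u_0$ on $\Lambda:=X_0\cup Y_0$ whose ground states are exactly $X_0$ and $Y_0$.
\end{lemma}

\begin{proof}
Assume first that equality holds in \eqref{lower}. Let $X_0$ and $Y_0$ be the negative and the positive charges of Theorem~\ref{thm:stable}, and let $u_0(z):=\frac12V_{\Lambda\setminus\{z\}}(z)$. For $T\subset\Lambda$,
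\[
H_{u_0}(T)=-\frac12\sum_{z\in T,\,z'\in\Lambda\setminus T}\frac1{|z-z'|}=H_{u_0}(Y_0)-\frac12\Cut(T\sd Y_0),
\]
and the claim follows from stability. To pass from $n$ to $n+1$, add a new site $z_*$ to both sets, add $|z-z_*|^{-1}$ to $u_0(z)$ at the old sites, and take $u_0(z_*)$ so large that every ground state contains $z_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}
We regard the set $\Lambda$ of Lemma~\ref{lem:sites} as a subset of $\R^d$. Let $\theta:=(N-n)/Q\in(0,1)$, let $\chi_\varepsilon$ be a smooth probability density supported in the ball $B_\varepsilon$, and put
\[
\rho:=(1-\theta)\sum_{z\in X_0}\chi_\varepsilon(\cdot-z)+\theta\sum_{z\in Y_0}\chi_\varepsilon(\cdot-z).
\]
For small $\varepsilon$ the balls $B(z,\varepsilon)$ are disjoint, and we extend $u_0$ by a constant on each of them. The \emph{type} of a configuration in these balls is the family of the corresponding centres, counted with multiplicity. If the type $T$ has no repetition, the energy $H_{u_0}$ equals $H_{u_0}(T)+O(\varepsilon)$. In general, with $k_z$ particles in $B(z,\varepsilon)$, it is at least
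\begin{equation}\label{multiple}
\sum_{z\in\Lambda}\Big(\frac{k_z(k_z-1)}{4\varepsilon}-k_z\max u_0\Big).
\end{equation}
As $\varepsilon\to0$, this tends to $+\infty$ uniformly over the types with a repetition. For small $\varepsilon$, there is thus a number $e$ such that $H_{u_0}<e$ on the types $X_0$ and $Y_0$, and $H_{u_0}>e$ on all the others.

Let $\Pro$ be a minimiser, and let $\alpha$ and $\beta$ be the probabilities of the types $X_0$ and $Y_0$. Looking at a ball centred in $X_0\setminus Y_0$ and at one centred in $Y_0\setminus X_0$, we see that $\alpha':=1-\theta-\alpha$ and $\beta':=\theta-\beta$ are non-negative. The part of $\Pro$ carried by the other types has total weight $\alpha'+\beta'$. Its density $\rho'$ has the mass $\alpha'\mathbf 1_{X_0}(z)+\beta'\mathbf 1_{Y_0}(z)$ in $B(z,\varepsilon)$. We replace this part by configurations of type $X_0$ with weight $\alpha'$ and of type $Y_0$ with weight $\beta'$, the particle of each ball being drawn independently from the normalised restriction of $\rho'$. The density is unchanged. If $\alpha'+\beta'>0$, the quantity $\int H_{u_0}\,\d\Pro=\int c\,\d\Pro-\int u_0\rho$ strictly decreases, which is impossible. Hence $\alpha=1-\theta$ and $\beta=\theta$, and (i) is proved.

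For (ii), let $g$ be a Gaussian of mass $N$, and let $\Pro_\tau$ be any minimiser for $\rho_\tau:=(1-\tau)\rho+\tau g$, where $0<\tau<1$. By \eqref{upper} the particle numbers are bounded uniformly in $\tau$. The family $(\Pro_\tau)$ is therefore tight, and each of its limits $\Pro$ as $\tau\to0$ has the density $\rho$. By the lower semicontinuity of $c$ and the convexity of $\FGC$,
\[
\int c\,\d\Pro\leq\limsup_{\tau\to0}\FGC(\rho_\tau)\leq\FGC(\rho).
\]
So $\Pro$ is a minimiser for $\rho$. It follows that $\Pro_\tau(|X|=n)\to1-\theta$ and $\Pro_\tau(|X|=n+Q)\to\theta$, whatever the choice of the minimisers. Any small enough $\tau$ gives (ii).\qed

\subsection{Proof of Theorem~\ref{thm:asym}}
Let $u$ be a Kantorovich potential, let $\Pro$ be a minimiser, and let $Z$ and $R$ be given by Theorem~\ref{thm:diss}. A ground state with $Z$ particles is contained in $B_R$. If $r$ belongs to a ground state and $|r|>R$, then the rest of that state consists of $Z$ particles in $B_R$. The inequalities \eqref{sandwich} thus give
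\[
\frac Z{|r|+R}\leq u(r)\leq\frac Z{|r|-R}.
\]
Since $\Pro$ is carried by the ground states and has the density $\rho$, such points $r$ are dense in $\Omega\cap\{|r|>R\}$. By continuity the bounds hold on all of this set.

By the definition of $Z$, we have $\cN(\Pro)\subset[Z,\infty)$. For any $R'\geq R$, the event $X\not\subset B_{R'}$ has positive probability, and on it $|X|=Z+1$ almost surely. Hence $Z+1\in\cN(\Pro)$ and $Z<N$. This also determines $Z$ from $\Pro$ alone, so that $Z$ does not depend on $u$.\qed

\subsection{Proof of Corollary~\ref{cor:defect}}
Since $M\geq3$, we have $k\geq2$. Let $Z=Z(\rho)$ and let $\Pro$ be a minimiser. If $\cN(\Pro)$ is a singleton, then $N=Z+1$ and $Z=M-2\geq M-k$. Otherwise $\cN(\Pro)$ contains an integer $M'\geq M$. Suppose that $Z\leq M-k-1$. Lemma~\ref{lem:half}, applied to ground states with $Z$ and $M'$ particles, gives $Z\geq k(k+1)/2$. Then $M\geq Z+k+1\geq(k+1)(k+2)/2$, against the definition of $k$. Hence $Z\geq M-k$.

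If $k=2$, the inequality $Z\leq M-k+1$ follows from $Z<N$. If $k\geq3$, we apply Theorem~\ref{thm:length}(ii) with $Q=k-1$ and $n=M-k+1$, and Theorem~\ref{thm:asym} gives $Z\leq n$. Finally, let $N$ be an integer. For $N\leq4$ we have $k=2$, and so $Z=N-1$. For $N\geq7$, Theorem~\ref{thm:length}(ii) applies with $Q=3$ and $n=N-2$, and yields $Z\leq N-2$.\qed

\section{Gaps in the binding inequalities}\label{sec:binding}

Let $v:\R^d\to\R$ be a continuous external potential which vanishes at infinity, and let
\[
E_K(v):=\inf_{|X|=K}\Big\{c(X)+\sum_{r\in X}v(r)\Big\}.
\]
By the classical HVZ lemma of \cite[Sec.~4]{Lel}, $E_K(v)$ is non-increasing in $K$, and it is attained when $E_K(v)<E_{K-1}(v)$. In that case we say that $v$ \emph{binds} $K$ electrons. For $d=3$, let $E_K^\hbar(v)$ be the bottom of the spectrum of $\sum_{i=1}^K(-\hbar^2\Delta_{r_i}+v(r_i))+c$ on antisymmetric wavefunctions. In \cite{DLN2}, six nuclei of fractional charge are found which bind two and four electrons, but not three. We look at how long the last such gap can be for general potentials, that is, at the pattern
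\begin{equation}\label{gap}
E_{n-1}>E_n=\dots=E_{n+Q-1}>E_{n+Q}=E_{n+Q+1}=\cdots
\end{equation}

\begin{corollary}[Gaps in the binding inequalities]\label{cor:binding}
Let $d\geq2$, $n\geq1$ and $Q\geq2$. If the energies $E_K(v)$ satisfy \eqref{gap}, then $n\geq Q(Q-1)/2$. Conversely, under \eqref{lower}, they satisfy \eqref{gap} for some non-positive $v\in C_c^\infty(\R^d)$. When $d=3$, the quantum energies $E_K^\hbar(v)$ of this potential also satisfy \eqref{gap} for all small enough $\hbar>0$.
\end{corollary}

\begin{proof}
Assume \eqref{gap}, and let $X$ and $Y$ be minimisers for $E_n$ and $E_{n+Q}$. After any exchange, one of the two configurations has fewer than $n+Q$ particles, and hence an energy at least $E_n$. The other one has an energy at least $E_{n+Q}$. So Lemma~\ref{lem:half} applies.

Conversely, take $\Lambda$ and $u_0$ from Lemma~\ref{lem:sites}. Let $\chi\in C_c^\infty(B_1)$ satisfy $0\leq\chi\leq\chi(0)=1$, and put
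\[
v(r):=-\sum_{z\in\Lambda}(u_0(z)+\delta)\,\chi\Big(\frac{r-z}\varepsilon\Big).
\]
Let $e_T$ be the infimum of the energy over the configurations of type $T$ in the wells $B(z,\varepsilon)$. Particles outside the wells can only increase the energy, so that $E_K(v)=\min_{|T|\leq K}e_T$. For $T\subset\Lambda$ we have $e_T=H_{u_0}(T)-\delta|T|+O(\varepsilon)$, and the types with a repetition are estimated as in \eqref{multiple}. Choosing $\delta>0$ and then $\varepsilon$ small, we obtain $e_{Y_0}<e_{X_0}<\inf_{T\neq X_0,Y_0}e_T$. This is \eqref{gap}.

We turn to the quantum case. It is standard that $E_K^\hbar$ is non-increasing in $K$ and tends to $E_K$ as $\hbar\to0$. The two strict inequalities in \eqref{gap} therefore persist. It remains to show that $E_K^\hbar\geq E_{K-1}^\hbar$ for all $K>n$ with $K\neq n+Q$, for $\hbar$ small independently of $K$. We follow the localisation method of Ruskai and Sigal \cite{Rus,Sig}.

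Let $v$ be supported in $B_R$ and let $\varrho:=\max_i|r_i|$. There is $a>0$ such that, for all these $K$, the classical energy is at least $E_K+aK$ on $\{\varrho\leq4R\}$. For large $K$ this follows from the lower bound $K(K-1)/(16R)-K\|v\|_\infty$. For each of the other values of $K$, either the particles in the wells do not have the optimal type, or there is an additional particle, whose repulsion costs at least $1/(8R)$.

With $\zeta(t):=\min\{1,\max\{t,0\}\}$, define
\[
f_0:=\zeta\Big(2-\frac\varrho{2R}\Big),\qquad f_i:=(1-f_0)\,\zeta\Big(\frac{2|r_i|}\varrho-1\Big)\quad(1\leq i\leq K).
\]
Then $\sum_lf_l^2\geq1/2$, and the functions $J_i:=f_i/(\sum_lf_l^2)^{1/2}$ satisfy $\sum_i|\nabla J_i|^2\leq CK\varrho^{-2}\mathbf 1_{\{\varrho\geq2R\}}$ with a universal constant $C$. By the IMS formula, it suffices to bound from below the energy of each $J_i\Psi$, with the error $\hbar^2\sum_l|\nabla J_l|^2$ subtracted.

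For $i\geq1$, the function $J_i\Psi$ is antisymmetric in the variables other than $r_i$, and $v(r_i)=0$ on its support. The repulsion felt by $r_i$ is at least $(K-1)/(2\varrho)$, which exceeds the error for small $\hbar$. This gives the lower bound $E_{K-1}^\hbar\|J_i\Psi\|^2$. For $i=0$, we drop the kinetic energy and obtain $(E_K+aK/2)\|J_0\Psi\|^2$. Now $E_{K-1}^\hbar$ is at most $E_n^\hbar$ if $K<n+Q$, and at most $E_{n+Q}^\hbar$ if $K>n+Q$. In both cases this bound tends to $E_K$, so that $E_K+aK/2\geq E_{K-1}^\hbar$ for small $\hbar$, uniformly in $K$. Summing over $i$ gives $E_K^\hbar\geq E_{K-1}^\hbar$.
\end{proof}

By scaling one may take $\hbar=1$. There is thus a smooth attractive well in $\R^3$ which binds $n$ electrons, refuses the next $\sqrt{2n}+O(1)$ particle numbers, and then binds again. For classical electrons, the length of this last gap is optimal to within one particle. We do not know whether the upper bound extends to quantum electrons.

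\end{document}
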